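\documentclass[a4paper,leqno,oneside,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\et}{\mathrm{\acute{e}t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Generators of a Galois Lie algebra via a homothety]{On generators of the Galois Lie algebra of a once-punctured CM elliptic curve: a proof via a homothety}
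\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Galois action on the pro-$p$ fundamental group of a once-punctured CM elliptic curve defines a graded Lie algebra. Ishii found a minimal set of generators for it over $\Q_p$, assuming that certain second cohomology groups vanish. We reprove this theorem without weighted completion and without algebraic groups. One Galois element, acting on the Tate module as a scalar, turns linear forms on the abelianized Lie algebra into Galois cocycles by an explicit recursion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}\label{sec:1}

This paper gives a short proof of the main theorem of Ishii \cite{Is26}, on generators of the Galois Lie algebra of a once-punctured elliptic curve with complex multiplication. The original proof extends and applies the Hain--Matsumoto theory of weighted completion \cite{HM03}. We replace that theory by a computation with commutators, carried out in the Galois group itself.

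\subsection{Lie algebra attached to outer Galois action}\label{sec:1.1}

Let $E$ be an elliptic curve over an imaginary quadratic field $K$ of class number one, with complex multiplication by $\OK$, and let $X$ be $E$ with its origin removed. We fix a prime $p>3$ that splits in $K$, say $(p)=\p\bar{\p}$. Denote by $\Pi$ the pro-$p$ fundamental group of $X_{\bar K}$, by $\Pi=\Pi(1)\supset\Pi(2)\supset\cdots$ its lower central series, and by $\rho\colon G_K\to\Out(\Pi)$ the outer Galois representation. Put $F^0\coloneqq G_K$ and, for $n\geq1$,
\[
F^n\coloneqq\Ker\bigl(G_K\to\Out(\Pi/\Pi(n+1))\bigr),\qquad \g_n\coloneqq F^n/F^{n+1}.
\]
Thus $F^1$ is the kernel of the action on $\Pi^{\ab}=T_pE$, and $G_K/F^1$ is abelian. One has $[F^i,F^j]\subset F^{i+j}$ for $i,j\geq 1$, so that commutators make $\g_X\coloneqq\bigoplus_{n\geq1}\g_n$ a graded Lie algebra over $\Z_p$.

The group $G_K$ acts on $T_{\p}E$ and $T_{\bar\p}E$ by characters $\chi_1$ and $\chi_2$. For $\m=(m_1,m_2)\in\Z^2$, put $|\m|\coloneqq m_1+m_2$ and let $\Q_p(\m)$ be the line with character $\chi^{\m}\coloneqq\chi_1^{m_1}\chi_2^{m_2}$. Let $w_K$ be the order of $\OK^\times$, and set
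\[
I_K\coloneqq\{\m\in\Z_{>0}^2\mid m_1\equiv m_2 \bmod w_K,\ \m\neq(1,1)\}.
\]
Under conjugation, $\g_n\otimes\Q_p$ is a sum of lines $\Q_p(\m)$ with $\m\in I_K$ and $|\m|=n$ (Lemma \ref{lmm:graded}). The isotypic components define a bigrading of $\g_X\otimes\Q_p$.

\subsection{Generators of Lie algebra}\label{sec:1.2}

The result to be proved is the following.

\begin{theorem}[{Ishii \cite[Theorem 1.2]{Is26}}]\label{thm:main}
Assume that $H^2_{\et}(\OK[1/p],\Q_p(\m))=0$ for all $\m\in I_K$. Then one can choose, for each $\m\in I_K$, a nonzero element $\sigma_{\m}$ of the $\Q_p(\m)$-isotypic component of $\g_{|\m|}\otimes\Q_p$ such that the $\sigma_{\m}$ generate the Lie algebra $\g_X\otimes\Q_p$. They form a minimal generating set.
\end{theorem}

We obtain it one bidegree at a time. Let $d_{\m}$ be the dimension of the part of bidegree $\m$ of $(\g_X\otimes\Q_p)^{\ab}$.

\begin{theorem}\label{thm:bound}
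For every $\m\in I_K$ we have, unconditionally,
\[
d_{\m}\leq\dim H^1_{\et}(\OK[1/p],\Q_p(\m))=1+\dim H^2_{\et}(\OK[1/p],\Q_p(\m)).
\]
If this $H^2$ vanishes, then $d_{\m}=1$.
\end{theorem}

Here is the idea. Choose $\gamma\in G_K$ acting on $T_pE$ as an integer $\lambda>1$, and let $n=|\m|$. Suppose that $c_n\colon F^n\to\Q_p(\m)$ comes from an equivariant linear form on $\g_n$ that kills all brackets. Then the recursion
\begin{equation}\label{eq:recursion}
c_k(\sigma)\coloneqq\frac{c_{k+1}\bigl(\gamma\sigma\gamma^{-1}\sigma^{-\lambda^k}\bigr)}{\lambda^n-\lambda^k}
\qquad(\sigma\in F^k,\ k=n-1,\dots,1,0)
\end{equation}
extends $c_n$ to a $1$-cocycle $c_0$ on $G_K$. This cocycle is automatically unramified outside $p$, and the inequality in Theorem \ref{thm:bound} follows.

Apart from textbook facts, the proof of this inequality, and hence of generation, is self-contained. To see that the generators are nonzero and that none can be omitted, we quote the same earlier theorem as \cite{Is26} does.

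\begin{theorem}[Nakamura, Ishii]\label{thm:soule}
Let $\m\in I_K$.
\begin{enumerate}
\item The elliptic Soul\'e character $\kappa_{\m}\colon F^1\to\Z_p(\m)$ is a continuous $G_K$-equivariant homomorphism that vanishes on $F^{|\m|+1}$.
\item If $H^2_{\et}(\OK[1/p],\Z_p(\m))$ is finite, then $\kappa_{\m}\neq0$.
\end{enumerate}
\end{theorem}

Part (1) is due to Nakamura \cite[Theorem (A) and (3.11.4)]{Na95}; see also \cite[\S2.2]{Is23}. Up to a nonzero constant, $\kappa_{\m}$ is a coefficient of degree $|\m|-2$ of his power series, which records the action on the metabelian quotient of $\Pi$; on $F^{k}$ that series has no terms of degree less than $k-2$. Part (2) is \cite[Theorem 1.5 (1)]{Is25}. It rests on the Iwasawa theory of elliptic units, and we do not reprove it.

\subsection{Case of the projective line and earlier methods}\label{sec:1.3}

That generators of a Galois Lie algebra are controlled by $H^1$ was shown by Hain and Matsumoto \cite{HM03}, who proved in this way the generation part of the Deligne--Ihara conjecture for $\mathbb{P}^1-\{0,1,\infty\}$. Ihara \cite{Ih02} had shown that generation would follow from freeness. To treat $X$, Ishii \cite{Is26} develops weighted completion with several cocharacters and describes the cohomology of the resulting Lie algebra. He then maps the completion to a subquotient of the outer automorphism group scheme of the unipotent fundamental group, checks that the representation so obtained is unramified outside $p$, and compares the unipotent filtration with the pro-$p$ one. Proposition \ref{prp:key} and Lemma \ref{lmm:unramified} below take the place of these steps. They say nothing about freeness of the weighted completion, which Theorem \ref{thm:main} does not require.

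The devices that we use have precedents. The expression $\gamma\sigma\gamma^{-1}\sigma^{-\lambda^k}$ is taken from Sharifi \cite[\S2]{Sh02}, who iterates it to construct elements deep in the filtration; his method was carried over to $X$ in \cite{Is23}. We apply the transposed operation to characters. The step $k=0$ of \eqref{eq:recursion} is Sah's argument with a central element \cite{Sa68}. Separating weights by the eigenvalues of a Frobenius element or of a homothety is also a familiar idea; see Pridham \cite{Pr04} and Litt \cite{Li18}. The point of this paper is that the recursion is obstructed only by Lie brackets (Lemma \ref{lmm:extend}).

\subsection{Notational conventions}\label{sec:1.4}

We write $[a,b]=aba^{-1}b^{-1}$ and ${}^{g}a=gag^{-1}$. Homomorphisms and cochains are continuous. If $N$ is a closed normal subgroup of $G$, then $G$ acts on $N$ and on its invariant quotients by conjugation, and $\Hom_G$ denotes equivariant homomorphisms.

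Let $\Gamma$ be the Galois group of the maximal extension of $K$ unramified outside $p$. As in \cite{Is26}, we identify $H^i_{\et}(\OK[1/p],-)$ with $H^i(\Gamma,-)$ by \cite[II, Proposition 2.9]{Mi06}. With coefficients in $\Z_p(\m)$ these groups are finitely generated over $\Z_p$, so they are finite exactly when the groups with coefficients in $\Q_p(\m)$ vanish.

\section{Filtered group with homothety and generators of its Lie algebra}\label{sec:2}

This section is pure group theory. Let $G$ be a profinite group with closed normal subgroups $G=F^0\supset F^1\supset\cdots$ such that $[F^i,F^j]\subset F^{i+j}$ for $i,j\geq1$. Suppose that we are given $\gamma\in G$ and an integer $\lambda>1$ with
\begin{equation}\label{eq:homothety}
{}^{\gamma}\sigma\cdot\sigma^{-\lambda^k}\in F^{k+1}\qquad\text{for all $k\geq0$ and $\sigma\in F^k$}.
\end{equation}
For $k=0$, this says that $\gamma$ is central in $G/F^1$.

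Fix $n\geq1$ and a finite-dimensional continuous $\Q_p$-representation $V$ of $G$ on which $F^1$ acts trivially and $\gamma$ acts as $\lambda^n$. Let $\g_n^{\ab}$ be the quotient of $F^n/F^{n+1}$ by the closed subgroup generated by the commutators $[F^i,F^{n-i}]$ with $0<i<n$. We regard homomorphisms on $\g_n^{\ab}$ as functions on $F^n$.

\subsection{Extension of a character}\label{sec:2.1}

\begin{lemma}\label{lmm:extend}
Let $1\leq k<n$, and let $c\in\Hom_G(F^{k+1},V)$ vanish on $[F^{n-k},F^k]$. Then $c$ extends to an element of $\Hom_G(F^k,V)$.
\end{lemma}

\begin{proof}
For $\tau\in F^1$ and $\sigma\in F^k$, put $b(\tau,\sigma)\coloneqq c([\tau,\sigma])$. Since $c$ is equivariant and $F^1$ acts trivially on $V$, the function $c$ is invariant under conjugation by $F^1$. Hence $b(F^1,F^{k+1})=0$, and the identities
\begin{equation}\label{eq:commutator}
[\tau\tau',\sigma]={}^{\tau}[\tau',\sigma]\cdot[\tau,\sigma],\qquad
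[\tau,\sigma\sigma']=[\tau,\sigma]\cdot{}^{\sigma}[\tau,\sigma']
\end{equation}
show that $b$ is a homomorphism in each variable.

We show by descending induction that $b(F^i,F^k)=0$ for $1\leq i\leq n-k$. For $i=n-k$ this is the hypothesis. Let $i<n-k$, and assume that $b(F^{i+1},F^k)=0$. For $\tau\in F^i$ and $\sigma\in F^k$, equivariance and \eqref{eq:homothety} give
\[
\lambda^n\, b(\tau,\sigma)=b({}^{\gamma}\tau,{}^{\gamma}\sigma)=b(\tau^{\lambda^i},\sigma^{\lambda^k})=\lambda^{i+k}\,b(\tau,\sigma).
\]
As $i+k<n$, we get $b(\tau,\sigma)=0$.

Thus $[F^1,F^k]\subset\Ker c$. Consequently $M\coloneqq F^k/\Ker c$ is abelian, and $G$ acts on it through $G/F^1$, where $\gamma$ is central. So $\gamma-\lambda^k$ is a $G$-endomorphism of $M$, and its image lies in $F^{k+1}/\Ker c$ by \eqref{eq:homothety}. The map
\[
(\lambda^n-\lambda^k)^{-1}\,c\circ(\gamma-\lambda^k)\colon M\to V
\]
is therefore an equivariant homomorphism. It agrees with $c$ on $F^{k+1}$, because $c\circ\gamma=\lambda^nc$ there.
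\end{proof}

\subsection{Abelianization and first cohomology}\label{sec:2.2}

If $c$ is a $1$-cocycle on $G$ and $\tau\in G$ acts trivially on the coefficients, the cocycle relation gives
\begin{equation}\label{eq:equivariant}
c({}^{g}\tau)=g\,c(\tau)\qquad(g\in G).
\end{equation}
So a cocycle with values in $V$ restricts to an equivariant homomorphism on $F^1$. This restriction is zero for a coboundary, and it always kills the commutators of elements of $F^1$.

\begin{proposition}\label{prp:key}
Both restriction maps
\[
H^1(G/F^{n+1},V)\longrightarrow\Hom_G(F^1/F^{n+1},V)\longrightarrow\Hom_G(\g_n^{\ab},V)
\]
are bijective.
\end{proposition}

\begin{proof}
The second map is surjective by Lemma \ref{lmm:extend}, applied for $k=n-1,\dots,1$ in turn. Its hypothesis holds at each step, since it only concerns the given values on $F^n$. For injectivity, let $c\in\Hom_G(F^1,V)$ vanish on $F^{k+1}$, where $1\leq k<n$. For $\sigma\in F^k$ we have $\lambda^nc(\sigma)=c({}^{\gamma}\sigma)=\lambda^kc(\sigma)$, so $c$ vanishes on $F^k$. By induction, $c=0$ if $c$ vanishes on $F^n$.

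For the first map, let $c\in\Hom_G(F^1/F^{n+1},V)$ and put
\[
c_0(\sigma)\coloneqq(\lambda^n-1)^{-1}c([\gamma,\sigma])\qquad(\sigma\in G).
\]
The second identity in \eqref{eq:commutator} shows that $c_0$ is a cocycle. It equals $c$ on $F^1$, and in particular it factors through $G/F^{n+1}$. Finally, a cocycle $e$ that vanishes on $F^1$ satisfies $e(\gamma\sigma)=e(\sigma\gamma)$. This reads $(\lambda^n-1)e(\sigma)=(\sigma-1)e(\gamma)$, so $e$ is a coboundary.
\end{proof}

\section{Comparison of Galois Lie algebra and \'etale cohomology}\label{sec:3}

We return to the notation of \S\ref{sec:1.1} and prove Theorems \ref{thm:main} and \ref{thm:bound}. There are three steps, which occupy \S\S\ref{sec:3.1}--\ref{sec:3.3}.
\begin{enumerate}
\item We recall why $G_K$ satisfies \eqref{eq:homothety} and why only bidegrees in $I_K$ occur.
\item We observe that cocycles with values in $\Q_p(\m)$ cannot ramify outside $p$.
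\item We apply Proposition \ref{prp:key} and count dimensions.
\end{enumerate}

\subsection{Galois action on graded quotients}\label{sec:3.1}

The two lemmas of this subsection are known. We include their proofs for completeness.

\begin{lemma}\label{lmm:CM}\,
\begin{enumerate}
\item Some $\gamma\in G_K$ acts on $T_pE$ as $\lambda\coloneqq(1+p)^{w_K}$. The characters $\chi^{\m}$, for $\m\in\Z^2$, are pairwise distinct.
\item Let $\m\in I_K$ and let $v\nmid p$ be a prime of $K$. Then $\chi^{\m}$ is unramified at $v$, and its value at an arithmetic Frobenius element is not the norm $Nv$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the main theorem of complex multiplication \cite[II, Theorem 9.1]{Si94}, the Artin symbol of an id\`ele $s$ of $K$ acts on $T_pE$ as $\alpha(s)s_p^{-1}$. Here $s_p\in(K\otimes\Q_p)^\times$ is the component of $s$ at $p$, and $\alpha(s)\in K^\times$ generates the fractional ideal of $s$.

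Taking $s\in(\OK\otimes\Z_p)^\times$, we see that the image of $G_K$ in $(\OK\otimes\Z_p)^\times$ contains the open subgroup of $w_K$-th powers. This gives (1).

Taking $s\in K_v^\times$, we see that inertia at $v$ acts through elements $\zeta\in\OK^\times$, and that a Frobenius element acts as a generator $\varpi$ of $v$. The corresponding values of $\chi^{\m}$, in $K\subset K_{\p}=\Q_p$, are $\zeta^{m_1-m_2}=1$ and $\varpi^{m_1}\bar\varpi^{m_2}$. The latter has complex absolute value $(Nv)^{|\m|/2}$, which exceeds $Nv$ because $|\m|>2$.
\end{proof}

For the next lemma, compare \cite[Theorem (1.14)]{NT93} and \cite[(4.2), (4.4)]{Na95}. The computation with bidegrees is essentially the one in \cite[Proposition 3.3]{Is26}.

\begin{lemma}\label{lmm:graded}
For $n\geq1$, the $\Z_p$-module $\g_n$ is finitely generated, and $\gamma$ acts on it as $\lambda^n$. Moreover, $\g_n\otimes\Q_p$ is a direct sum of representations $\Q_p(\m)$ with $\m\in I_K$ and $|\m|=n$.
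\end{lemma}

\begin{proof}
Since $\Pi$ is a free pro-$p$ group, $L=\bigoplus_j L_j\coloneqq\bigoplus_j\Pi(j)/\Pi(j+1)$ is the free Lie algebra over $\Z_p$ on $L_1=T_pE$. Choose generators $x$ of $T_{\p}E$ and $y$ of $T_{\bar\p}E$, and give them bidegrees $(1,0)$ and $(0,1)$. Recall that in a free Lie algebra over a field, commuting elements are proportional.

For $\sigma\in F^n$, represent $\rho(\sigma)$ by an automorphism $a$ that is trivial on $\Pi/\Pi(n+1)$. Then $u\mapsto a(u)u^{-1}$ induces a derivation $\delta_a$ of $L$ of degree $n$. As $L$ has trivial centre, $a$ is unique up to inner automorphisms by elements of $\Pi(n)$. We obtain the Johnson homomorphism
\[
\g_n\hookrightarrow\Der_n(L)/\ad L_n,\qquad\sigma\mapsto\delta_a,
\]
which is injective and $G_K$-equivariant. On derivations of bidegree $\m$, the group $G_K$ acts by $\chi^{\m}$. This proves everything except that the bidegrees which occur lie in $I_K$.

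An automorphism $\zeta\in\OK^\times$ of $X$ is defined over $K$, so its class in $\Out(\Pi)$ commutes with $\rho(G_K)$ and fixes the image of $\g_n$. It acts in bidegree $\m$ as $\zeta^{m_1-m_2}$. Hence $m_1\equiv m_2\bmod w_K$.

Next we arrange that $\delta_a([x,y])=0$. Let $z\in\Pi(2)$ generate an inertia subgroup at the puncture; its class generates $L_2=\Z_p[x,y]$. The automorphism $a$ preserves the conjugacy class of this subgroup and is trivial on $L_2$. So $a(z)=uzu^{-1}$ for some $u\in\Pi$, and $[u,z]=a(z)z^{-1}\in\Pi(n+2)$. Multiplying $u$ by a $p$-adic power of $z$, we may assume that $u\notin\Pi(2)\setminus\Pi(3)$. Then $u\in\Pi(n)$, for otherwise its leading term would be a nonzero element of some $L_j$, with $j\neq2$, commuting with $[x,y]$. After composing $a$ with conjugation by $u^{-1}$, we have $a(z)=z$, as required.

It remains to examine a derivation $\delta$ of $L\otimes\Q_p$ of bidegree $\m$, with $|\m|=n$, such that
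\[
\delta([x,y])=[\delta x,y]+[x,\delta y]=0 .
\]
If $\delta y=0$, then $\delta x$ commutes with $y$ and has degree at least $2$, so $\delta=0$. If $m_1\leq0$, then $\delta y$ has degree at least $2$ and cannot involve $x$; hence $\delta y=0$ and $\delta=0$. The case $m_2\leq0$ is symmetric. If $\m=(1,1)$, then $\delta y$ is a multiple of $[[x,y],y]$. Subtracting a multiple of $\ad[x,y]$ makes $\delta y$ zero, so $\delta$ is inner.
\end{proof}

Since $G_K/F^1$ is abelian, Lemma \ref{lmm:graded} shows that $(G_K,F^\bullet,\gamma,\lambda)$ satisfies \eqref{eq:homothety}.

\subsection{Ramification of cocycles}\label{sec:3.2}

The following standard weight argument is all that we need to know about ramification.

\begin{lemma}\label{lmm:unramified}
For $\m\in I_K$, inflation $H^1(\Gamma,\Q_p(\m))\to H^1(G_K,\Q_p(\m))$ is bijective.
\end{lemma}

\begin{proof}
Inflation is always injective on $H^1$. Let $c$ be a cocycle on $G_K$. Let $J$ be any inertia subgroup above a prime $v\nmid p$, and let $\phi$ be an arithmetic Frobenius element of the corresponding decomposition group. By Lemma \ref{lmm:CM} (2), $c|_J$ is a homomorphism to $\Q_p$, so it factors through the maximal pro-$p$ quotient $\Z_p(1)$ of $J$. Hence \eqref{eq:equivariant} gives
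\[
Nv\cdot c(\tau)=c({}^{\phi}\tau)=\chi^{\m}(\phi)\,c(\tau)\qquad(\tau\in J),
\]
and $c|_J=0$ by the same lemma. These subgroups $J$ topologically generate the kernel of $G_K\to\Gamma$, so $c$ factors through $\Gamma$.
\end{proof}

\subsection{Proof of main result}\label{sec:3.3}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Put $n=|\m|$ and $V=\Q_p(\m)$. Then $F^1$ acts trivially on $V$, and $\gamma$ acts as $\lambda^n$. By Lemma \ref{lmm:graded}, $d_{\m}$ is the dimension of $\Hom_{G_K}(\g_n^{\ab},V)$. Proposition \ref{prp:key} and Lemma \ref{lmm:unramified} give
\[
\Hom_{G_K}(\g_n^{\ab},V)\cong H^1(G_K/F^{n+1},V)\hookrightarrow H^1(G_K,V)\cong H^1(\Gamma,V).
\]
As $K$ is imaginary quadratic, Tate's global Euler characteristic formula reads
\[
\dim H^0(\Gamma,V)-\dim H^1(\Gamma,V)+\dim H^2(\Gamma,V)=-\dim V=-1
\]
(see \cite[\S8.7]{NSW08}, and \cite[A.1.8]{PR95} for the passage to $p$-adic coefficients). Since $H^0(\Gamma,V)=0$, the first assertion follows.

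If $H^2(\Gamma,V)=0$, then $\kappa_{\m}$ is a nonzero element of $\Hom_{G_K}(F^1/F^{n+1},V)$ by Theorem \ref{thm:soule}. By Proposition \ref{prp:key}, it restricts to a nonzero element of $\Hom_{G_K}(\g_n^{\ab},V)$. Hence $d_{\m}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lmm:graded} and Theorem \ref{thm:bound}, $(\g_X\otimes\Q_p)^{\ab}$ has dimension one in each bidegree $\m\in I_K$, and it is zero in all other bidegrees. Choose $\sigma_{\m}$ of bidegree $\m$ with nonzero image in the abelianization; equivalently, with $\kappa_{\m}(\sigma_{\m})\neq0$. Every homogeneous element of $\g_X\otimes\Q_p$ is then a linear combination of the $\sigma_{\m}$ and of brackets of elements of smaller degree. By induction on the degree, the $\sigma_{\m}$ generate $\g_X\otimes\Q_p$. Their images in the abelianization are linearly independent, so none of them can be omitted.
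\end{proof}

\begin{remark}
The argument also recovers the generation theorem of \cite{HM03}. For $\mathbb{P}^1-\{0,1,\infty\}$ over $\Q$, the $n$-th graded quotient is a finite sum of copies of $\Z_p(n)$, and it is zero for $n=1$ \cite{Ih02}. So \eqref{eq:homothety} holds for any $\gamma\in G_{\Q}$ on which the cyclotomic character takes the value $\lambda=1+p$. For $n\geq2$, Proposition \ref{prp:key} and the proof of Lemma \ref{lmm:unramified} bound the number of generators of degree $n$ by $\dim H^1_{\et}(\Z[1/p],\Q_p(n))$. By Soul\'e \cite{So81}, this is $1$ for odd $n$ and $0$ for even $n$.
\end{remark}

\subsection{Inert primes}\label{sec:3.4}

Suppose now that $p$ is inert in $K$. Then $T_pE\otimes_{\Z_p}K_p$ is the sum of two lines on which $\alpha\in\OK$ acts as $\alpha$ and as $\bar\alpha$. They define characters $\chi_1,\chi_2$ and representations $K_p(\m)$.

Take $x$ and $y$ to span these lines. The proofs of Lemmas \ref{lmm:CM}, \ref{lmm:graded} and \ref{lmm:unramified}, and the Euler characteristic formula, remain valid with coefficients in $K_p$. Proposition \ref{prp:key} applies as it stands to $V=K_p(\m)$, and its maps are $K_p$-linear. Hence the part of bidegree $\m$ of $(\g_X\otimes K_p)^{\ab}$ has dimension at most $1+\dim_{K_p}H^2_{\et}(\OK[1/p],K_p(\m))$. If these $H^2$ vanish for all $\m\in I_K$, then $\g_X\otimes K_p$ is generated by at most one element in each bidegree $\m\in I_K$. This is \cite[Theorem 3.10]{Is26}.

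\end{document}
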